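\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\Delta}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The space of spaces seen from one point:\\ a short proof of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
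\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Sturm's theorem that the $L^{2,q}$-distortion distance makes the space of metric measure spaces a geodesic space of nonnegative Alexandrov curvature. Optimal couplings are glued over a single space, the one at which the comparison is tested. The classification of geodesics, on which the original proof rests, is not needed. It follows from the same construction in a few lines.
\end{abstract}

\section*{Introduction and the Argument at a Glance}

\noindent{\bf I.}\
Let $p,q\in[1,\infty)$. By an \emph{mm-space} $(X,\d,\m)$ we mean a complete separable metric space with a Borel probability measure. Two of them are \emph{isomorphic} if a measure preserving isometry maps one support onto the other. Write $\XX_{pq}$ for the set of isomorphism classes $\X=[X,\d,\m]$ with $\d^q\in L^p(\m\otimes\m)$. A \emph{coupling} of $\m_0$ and $\m_1$ is a probability measure $\bar\m$ on $X_0\times X_1$ with these marginals. Its \emph{distortion} is
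\[
\dis(\bar\m)=\Big(\iint\big|\d_0^q(x_0,y_0)-\d_1^q(x_1,y_1)\big|^p\,d\bar\m(x_0,x_1)\,d\bar\m(y_0,y_1)\Big)^{1/p},
\]
and $\DD_{p,q}(\X_0,\X_1)$ is the infimum of all distortions. We prove the main theorem of \cite{St}, stated there as Theorems 4.4 and 9.10.
\begin{itemize}
\item[$\blacktriangleright$] For every $q\in[1,\infty)$, the space $(\XX_{2q},\DD_{2,q})$ is geodesic. It satisfies the triangle comparison along every geodesic and the quadruple comparison for any four points. Its completion is a length space of nonnegative curvature.
\end{itemize}

\medskip\noindent{\bf II.}\
Take a family of spaces $\X_i$ and single out one member $\X_o$, the \emph{center}. Couple each member optimally to the center, and sample the members independently given the point of the center. The functions $\d_i^q$ then become vectors $f_i$ in one $L^p$-space, and
\begin{equation}\tag{$\star$}\label{star}
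\|f_i-f_j\|\ge\DD_{p,q}(\X_i,\X_j)\quad\text{for all }i,j,\qquad\text{with equality if }i=o.
\end{equation}
Now put the center at an interior point $\X_t$ of an arbitrary geodesic. The distances from $\X_t$ to the endpoints are preserved, and the distance between the endpoints cannot shrink. Therefore
\begin{itemize}
\item[$\blacktriangleright$] for $p>1$, the vector $f_t$ lies on the straight segment from $f_0$ to $f_1$.
\end{itemize}
For $p=2$, the triangle comparison follows by expanding two squares.

\medskip\noindent{\bf III.}\
In \cite{St}, the triangle comparison is deduced from a classification of all geodesics. That classification requires chains of $2^k$ couplings at dyadic times, convexity estimates along these chains, a second compactness argument as $k\to\infty$, and an extension from dyadic times to all times. Here these steps are replaced by Lemma~\ref{straight}, whose proof has three sentences. We also use no representation of $\XX_{2q}$ through a quotient or a submetry, as in \cite{BMNN}, and no theorem on the equivalence of curvature conditions. Remarks~\ref{history} compare these approaches and give the origin of our ingredients.

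The curvature theorem is proved in Sections 1--3, where only families of at most four spaces occur. In the Addendum, applying \eqref{star} to a whole geodesic recovers the classification for all $1<p<\infty$. No result of \cite{St} is assumed. Its further results on the completion, tangent spaces and gradient flows are not treated.

\section{The Metric Space $(\XX_{pq},\DD_{p,q})$}

We abbreviate $\DD=\DD_{p,q}$. This function is finite and symmetric. It depends only on isomorphism classes, because every coupling is concentrated on the product of the supports. We use two textbook facts about Borel probability measures on Polish spaces.
\begin{itemize}
\item \emph{Compactness} \cite[Theorems 1.3, 5.1, 2.8]{Bi}. Each such measure is tight, and a tight sequence has a weakly convergent subsequence. If $\mu_n\to\mu$ weakly, then $\mu_n\otimes\mu_n\to\mu\otimes\mu$ weakly.
\item \emph{Disintegration} \cite[Theorem 5.3.1]{AGS}. A probability measure on $X\times Y$ with first marginal $\m$ can be written as $\m(dx)\,k(x,dy)$ with a Markov kernel $k$.
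\end{itemize}

\subsection{Optimal Couplings}

\begin{lemma}\label{opt}
The infimum defining $\DD(\X_0,\X_1)$ is attained. It is zero if and only if $\X_0=\X_1$.
\end{lemma}

\begin{proof}
A minimizing sequence $(\bar\m_n)$ has fixed marginals and is therefore tight. Along a subsequence it converges weakly to a coupling $\bar\m$, and $\bar\m_n\otimes\bar\m_n\to\bar\m\otimes\bar\m$. The integrand in $\dis$ is continuous and nonnegative, so $\dis(\bar\m)\le\liminf_n\dis(\bar\m_n)$.

Suppose that $\dis(\bar\m)=0$, and give $S=\supp\bar\m$ the complete metric $\max(\d_0,\d_1)$. By continuity, $\d_0=\d_1$ on $S\times S$. Thus each projection $S\to X_i$ preserves distances and sends $\bar\m$ to $\m_i$. Its image is complete, hence closed, hence equal to $\supp\m_i$. So both spaces are isomorphic to $S$. For the converse, use the diagonal coupling.
\end{proof}

A coupling which attains the infimum is called \emph{optimal}.

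\subsection{Centered Realizations}

\begin{definition}
Let $(\Omega,\PP)$ be a probability space, let $(X,\d,\m)$ represent $\X\in\XX_{pq}$, and let $\xi:\Omega\to X$ have law $\m$. We call the element
\[
f(\omega,\omega')=\d^q\big(\xi(\omega),\xi(\omega')\big)
\]
of $L^p(\Omega^2,\PP\otimes\PP)$ a \emph{realization} of $\X$.
\end{definition}

Let $f_0,f_1$ be realizations of $\X_0,\X_1$ on the same probability space. The joint law $\bar\m$ of the underlying maps $\xi_0,\xi_1$ is a coupling, and so
\begin{equation}\label{lower}
\|f_0-f_1\|=\dis(\bar\m)\ge\DD(\X_0,\X_1).
\end{equation}

\begin{lemma}\label{center}
For every family $\X_i=[X_i,\d_i,\m_i]$, $i\in J$, in $\XX_{pq}$ and every $o\in J$, there are realizations $f_i$ on a common probability space which satisfy \eqref{star}.
\end{lemma}

\begin{proof}
For $i\ne o$, write an optimal coupling of $\m_o$ and $\m_i$ as $\m_o(dx)\,k_i(x,dy)$. Put $k_o(x,\cdot)=\delta_x$ and
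\[
\Omega=\prod_{i\in J}X_i,\qquad \PP=\int_{X_o}\bigotimes_{i\in J}k_i(x,\cdot)\;\m_o(dx).
\]
(The integrand is measurable in $x$ on finite rectangles, hence on the product $\sigma$-field.) Let $\xi_i$ be the coordinate maps. For $i\ne o$, the law of $(\xi_o,\xi_i)$ is the chosen optimal coupling. Thus \eqref{star} follows from \eqref{lower}.
\end{proof}

\begin{corollary}
$\DD$ is a metric on $\XX_{pq}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{opt}, only the triangle inequality remains. Realize $\X_0,\X_1,\X_2$ with center $\X_1$. Then
\[
\DD(\X_0,\X_2)\le\|f_0-f_2\|\le\|f_0-f_1\|+\|f_1-f_2\|=\DD(\X_0,\X_1)+\DD(\X_1,\X_2).\qedhere
\]
\end{proof}

\section{Geodesics in $(\XX_{pq},\DD_{p,q})$}

A \emph{geodesic} of length $D$ is a curve $(\X_t)_{0\le t\le1}$ with $\DD(\X_s,\X_t)=|t-s|\,D$ for all $s,t$. Given two mm-spaces and $0<t<1$, put
\[
\d_t\big((x_0,x_1),(y_0,y_1)\big)=\big((1-t)\,\d_0^q(x_0,y_0)+t\,\d_1^q(x_1,y_1)\big)^{1/q}.
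\]
By Minkowski's inequality this is a metric on $X_0\times X_1$. It is bi-Lipschitz equivalent to $\max(\d_0,\d_1)$, hence complete and separable.

\begin{proposition}\label{exist}
Let $\bar\m$ be an optimal coupling for $\X_0,\X_1\in\XX_{pq}$. Then the spaces $\X_t=[X_0\times X_1,\d_t,\bar\m]$, $0<t<1$, join $\X_0$ to $\X_1$ by a geodesic in $\XX_{pq}$.
\end{proposition}

\begin{proof}
Put $D=\DD(\X_0,\X_1)$ and $(\Omega,\PP)=(X_0\times X_1,\bar\m)$. The function $f_t=(1-t)\d_0^q+t\d_1^q$ lies in $L^p$. It realizes $\X_t$, by the identity map if $0<t<1$ and by a projection if $t\in\{0,1\}$. So \eqref{lower} gives $\DD(\X_s,\X_t)\le(t-s)D$ for $s\le t$. Equality holds because
\[
D\le\DD(\X_0,\X_s)+\DD(\X_s,\X_t)+\DD(\X_t,\X_1)\le D.\qedhere
\]
\end{proof}

Recall that a normed space is \emph{strictly convex} if every proper convex combination of two distinct vectors of norm $D$ has norm less than $D$. This holds for Euclidean spaces and for $L^p$, $1<p<\infty$, by strict convexity of $a\mapsto|a|^p$. The next lemma is all that we need to know about an arbitrary geodesic.

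\begin{lemma}\label{straight}
Let $(\X_t)_{0\le t\le1}$ be a geodesic of length $D$ in any metric space, and let $0\le r<s<t\le1$. Suppose that vectors $f_r,f_s,f_t$ in a strictly convex normed space satisfy \eqref{star} for this metric, with center $\X_s$. Then
\[
\frac{f_s-f_r}{s-r}=\frac{f_t-f_s}{t-s},
\]
and this vector has norm $D$.
\end{lemma}

\begin{proof}
Both quotients have norm $D$, by the equalities in \eqref{star}. Their proper convex combination $(f_t-f_r)/(t-r)$ has norm at least $D$, by the inequality in \eqref{star}. Hence they coincide.
\end{proof}

\section{Curvature Bounds for $(\XX_{2q},\DD_{2,q})$}

In this section $p=2$, so realizations are vectors in a Hilbert space.

\begin{theorem}[Sturm]\label{main}
For every $q\in[1,\infty)$, the metric space $(\XX_{2q},\DD)$ is geodesic and has nonnegative curvature in both of the following senses.
\begin{enumerate}
\item Triangle comparison: if $(\X_t)_{0\le t\le1}$ is any geodesic and $\X'$ is any point, then for all $t\in[0,1]$
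\[
\DD^2(\X_t,\X')\ge(1-t)\,\DD^2(\X_0,\X')+t\,\DD^2(\X_1,\X')-t(1-t)\,\DD^2(\X_0,\X_1).
\]
\item Quadruple comparison: any four points $\X_0,\dots,\X_3$ satisfy
\[
\sum_{i=1}^3\DD^2(\X_0,\X_i)\ge\frac13\sum_{1\le i<j\le3}\DD^2(\X_i,\X_j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Geodesics exist by Lemma~\ref{opt} and Proposition~\ref{exist}.

(i) We may assume $0<t<1$. Realize $\X_0,\X_t,\X_1,\X'$ as $f_0,f_t,f_1,f'$ with center $\X_t$. By Lemma~\ref{straight}, there is a vector $v$ of norm $\DD(\X_0,\X_1)$ with $f_0=f_t-tv$ and $f_1=f_t+(1-t)v$. The vector $w=f_t-f'$ has norm $\DD(\X_t,\X')$. Now \eqref{star} gives
\begin{align*}
(1-t)\,\DD^2(\X_0,\X')+t\,\DD^2(\X_1,\X')
&\le(1-t)\,\|w-tv\|^2+t\,\|w+(1-t)v\|^2\\
&=\|w\|^2+t(1-t)\,\|v\|^2.
\end{align*}

(ii) Realize the four spaces with center $\X_0$ and put $v_i=f_i-f_0$. By \eqref{star}, with indices running from $1$ to $3$,
\[
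\sum_{i<j}\DD^2(\X_i,\X_j)\le\sum_{i<j}\|v_i-v_j\|^2
=3\sum_i\|v_i\|^2-\Big\|\sum_iv_i\Big\|^2\le3\sum_i\DD^2(\X_0,\X_i).\qedhere
\]
\end{proof}

\begin{corollary}
The completion $\bar\XX_{2q}$ is a complete length space which satisfies (i) and (ii). Moreover, for any four distinct points, the three Euclidean comparison angles at one of them have sum at most $2\pi$. Thus $\bar\XX_{2q}$ also has nonnegative curvature as defined in \cite{BGP}.
\end{corollary}

\begin{proof}
Approximate two points of $\bar\XX_{2q}$ by pairs in $\XX_{2q}$. Midpoints of these pairs provide $\varepsilon$-midpoints for every $\varepsilon>0$. A complete metric space with this property is a length space \cite[Theorem 2.4.16]{BBI}.

Four vectors in a Hilbert space lie in an affine subspace of dimension at most three. So for four points of $\XX_{2q}$ and any choice of center, \eqref{star} can be achieved in $\R^3$ with $f_o=0$. Along a convergent sequence of quadruples these vectors stay bounded. Passing to a subsequence, we obtain \eqref{star} in $\R^3$ for any four points of $\bar\XX_{2q}$. The proofs of (i) and (ii) used nothing else.

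Finally, by \eqref{star} and the law of cosines, the comparison angle at $\X_o$ between $\X_i$ and $\X_j$ is at most the angle between $f_i$ and $f_j$. The angles between three nonzero vectors in $\R^3$ have sum at most $2\pi$.
\end{proof}

\begin{remarks}\label{history}\leavevmode
\begin{itemize}
\item Up to a factor $2$, $\DD_{p,1}$ is M\'emoli's Gromov--Wasserstein distance \cite{Me}. Lemma~\ref{opt} and Proposition~\ref{exist} are proved by the usual arguments, as in \cite{St}. For countable families, the measure $\PP$ is that of \cite[Lemma 1.5]{St}. Sturm uses it for the quadruple comparison, and our proof of (ii) is his. The simplification consists in using the same measure, centered on the geodesic, for (i) and for Theorem~\ref{class}.

\item In Hilbert space, \eqref{star} is the tree comparison of Lebedeva, Petrunin and Zolotov \cite{LPZ} for a star-shaped tree, a form of the $(n+1)$-point comparison of Alexander, Kapovitch and Petrunin \cite{AKP}. Its relation to nonnegative curvature is well known, and the collinearity argument of Lemma~\ref{straight} appears in \cite{LPZ}. For Wasserstein spaces, gluing at an interior point of a geodesic and gluing over a base measure are used by Ambrosio, Gigli and Savar\'e \cite[Sections 7.2, 9.2]{AGS}. Beier, Beinert and Steidl \cite{BBS} couple mm-spaces to a reference space to obtain an upper bound for $\DD_{2,1}$.

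\item Sturm's method has been carried over to several spaces of networks, see \cite{CN,Zh}. Bauer, M\'emoli, Needham and Nishino \cite{BMNN} obtain curvature bounds and a description of geodesics in much greater generality, for kernels with values in a metric space. They rely on a theorem that the $L^p$-space of kernels on the unit square maps onto their space by a submetry. Such a theorem must lift distances starting from \emph{every} kernel that represents the center. In Lemma~\ref{center} the probability space is chosen after the couplings, which is why one product formula suffices.

\item One can also pass from (ii) to (i) by applying the theorem of Lebedeva and Petrunin \cite{LP} to the completion. This transfers the work to that theorem, which is not used here.
\end{itemize}
\end{remarks}

\section{Addendum: The Classification of Geodesics}

The following converse to Proposition~\ref{exist} is contained in Theorems 3.1 and 9.8 of \cite{St}. The proof below needs no subdivision, no passage to a limit, and no distinction between $p\ge2$ and $p\le2$.

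\begin{theorem}[Sturm]\label{class}
Let $1<p<\infty$ and $1\le q<\infty$. Let $(\X_t)_{0\le t\le1}$ be a geodesic in $\XX_{pq}$, and fix representatives $(X_0,\d_0,\m_0)$ and $(X_1,\d_1,\m_1)$ of its endpoints. Then there is an optimal coupling $\bar\m$ of $\m_0$ and $\m_1$ such that
\[
\X_t=[X_0\times X_1,\d_t,\bar\m]\qquad\text{for all }t\in(0,1).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{center} to the whole family $(\X_t)_{0\le t\le1}$ with center $\X_{1/2}$. (Products of probability measures exist for arbitrary index sets.) By Lemma~\ref{straight},
\[
\frac{f_{1/2}-f_r}{1/2-r}=\frac{f_t-f_{1/2}}{t-1/2}\qquad\text{whenever }r<\tfrac12<t.
\]
The left side does not depend on $t$, and the right side does not depend on $r$. So both equal one fixed vector of norm $\DD(\X_0,\X_1)$. Consequently,
\[
f_t=(1-t)f_0+tf_1\ \text{ in }L^p\text{ for every }t,\qquad\|f_1-f_0\|=\DD(\X_0,\X_1).
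\]
By \eqref{lower}, the law $\bar\m$ of $(\xi_0,\xi_1)$ is optimal. For $0<t<1$, the map $(\xi_0,\xi_1)$ realizes $[X_0\times X_1,\d_t,\bar\m]$ as $(1-t)f_0+tf_1$, which equals the realization $f_t$ of $\X_t$. By \eqref{lower} and Lemma~\ref{opt}, the two classes coincide.
\end{proof}

\end{document}
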